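# Sharp weighted Gagliardo–Nirenberg inequalities from Hölder's inequality on level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of V. H. Nguyen's sharp Sobolev and Gagliardo–Nirenberg inequalities on the half-space with weight $x_n^a$, for every norm and the full range of exponents. Each level set of the function is compared with one ball. Hölder's inequality on that ball replaces the Brenier map, the Monge–Ampère equation and the integration by parts of the transport proof. The argument also determines all extremals, including the compactly supported ones.

## 1. Introduction

### The theorem

Let $n\ge1$, $a\ge0$ and $N=n+a$. On $\Omega=\mathbb R^{n-1}\times(0,\infty)$ let $d\mu=x_n^a\,dx$. Integrals with no indicated measure are taken with respect to $\mu$. Fix any norm $\|\cdot\|$ on $\mathbb R^n$, with dual norm $\|\cdot\|_*$, and put
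$$B_\rho=\{x\in\Omega:\|x\|<\rho\},\qquad \kappa=\mu(B_1),\qquad\text{so that }\ \mu(B_\rho)=\kappa\rho^N .$$
Write $\|f\|_r=(\int|f|^r)^{1/r}$ and $\|\nabla f\|_p=(\int\|\nabla f\|_*^p)^{1/p}$. The space $\dot W^{1,p}$ consists of the weakly differentiable $f:\Omega\to\mathbb R$ with $\|\nabla f\|_p<\infty$ and $\mu(|f|>t)<\infty$ for all $t>0$.

Let $1<p<N$ and $0<\alpha\le \frac N{N-p}$, with $\alpha\ne1$. Set
$$q=\frac p{p-1},\qquad r=\alpha p,\qquad s=\alpha(p-1)+1,\qquad y=\frac{s}{|\alpha-1|},$$
$$h(x)=H(\|x\|),\qquad H(\rho)=\big(1+(\alpha-1)\rho^q\big)_+^{1/(1-\alpha)} .$$

**Theorem.** *Let $f\in\dot W^{1,p}$.*

**(i)** *If $\alpha>1$, then $\|f\|_r\le C\,\|\nabla f\|_p^\theta\,\|f\|_s^{1-\theta}$, where $\theta=\frac{N(\alpha-1)}{\alpha(Np-s(N-p))}$ and*
$$C=\Big[\frac{y(\alpha-1)^p}{q^{p-1}N}\Big]^{\frac\theta p}\Big[\frac{qy-N}{qy}\Big]^{\frac1r}\Big[\frac{\Gamma(y)}{\kappa\,\Gamma(y-\frac Nq)\,\Gamma(\frac Nq+1)}\Big]^{\frac\theta N}.$$

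**(ii)** *If $\alpha<1$, then $\|f\|_s\le C\,\|\nabla f\|_p^\theta\,\|f\|_r^{1-\theta}$, where $\theta=\frac{N(1-\alpha)}{s(N-\alpha(N-p))}$ and*
$$C=\Big[\frac{y(1-\alpha)^p}{q^{p-1}N}\Big]^{\frac\theta p}\Big[\frac{qy}{qy+N}\Big]^{\frac{1-\theta}r}\Big[\frac{\Gamma(y+1+\frac Nq)}{\kappa\,\Gamma(y+1)\,\Gamma(\frac Nq+1)}\Big]^{\frac\theta N}.$$

**(iii)** *In either case, the two sides are finite and equal if and only if $f(x)=c\,h(\lambda(x-x_0))$ a.e. for some $c\in\mathbb R$, $\lambda>0$ and $x_0\in\partial\Omega$. In particular, the constants are sharp.*

At $\alpha=N/(N-p)$ we have $\theta=1$, the factor $\|f\|_s^{1-\theta}$ is omitted, and (i) is the sharp weighted Sobolev inequality.

Parts (i), (ii) and the "if" half of (iii) are the main theorem of Nguyen [Ng, Theorem 1.3]. We have corrected two misprints there: $n$ should be $n+a$ in the exponent of (ii), and $\kappa$ is an integral over the half-ball. Nguyen proves the "only if" half in the Sobolev case [Ng, Proposition 1.1].

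### Previous proofs

Without a weight, the sharp inequalities are due to Aubin [Au], Talenti [Ta], and Del Pino and Dolbeault [DD]. The weighted Euclidean Sobolev inequality with $p=2$ is in [BGL]. For general $p$ there are three main approaches.

1. **Transport.** Cordero-Erausquin, Nazaret and Villani [CNV] treated all norms, and [Ng] and [BDK] adapt their proof to weights. It uses Brenier's theorem, McCann's almost-everywhere Monge–Ampère equation for the Aleksandrov Hessian, and an integration by parts against a distributional Laplacian. The equality cases also require an analysis of the singular part of the Hessian. Using Knothe's map, as Gromov [Gr] did for $p=1$, avoids Brenier's theorem. It still requires an $n$-dimensional map, its Jacobian equation and an integration by parts.

2. **Symmetrization.** One proves an isoperimetric inequality, deduces a Pólya–Szegő inequality, and then solves or quotes the sharp radial problem. See [Ta], [CRS] and [BK].

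3. **Functional Brunn–Minkowski inequalities.** In the unweighted setting, Bobkov and Ledoux [BL] and Bolley et al. [BCFGG] differentiate a strengthened Borell–Brascamp–Lieb inequality along a Hamilton–Jacobi semigroup. The version in [BCFGG] is itself proved with Brenier's map.

### What is new

The first new point is the four-line chain (8) in Section 3. It leads from the isoperimetric inequality directly to the scale-invariant inequality, for $\alpha>1$ and $\alpha<1$ at once, and it applies to nonsmooth functions as they stand. It uses no Jacobian equation, Pólya–Szegő inequality, radial variational problem, semigroup, or optimization over dilations.

The second new point is the treatment of equality in Section 5, which reduces to an observation about 1-Lipschitz functions. It needs neither regularity theory nor uniqueness of isoperimetric sets, and it gives more than [Ng]. For $\alpha>1$ and the Euclidean norm the extremals are classified in [BDK], whose arXiv version lists the case $\alpha<1$ as open.

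The idea of comparing the densities $f^r$ and $h^r$, and the first line of (8), come from [CNV]. Our matching of level sets with balls is the usual quantile coupling. A radial transport map is used after symmetrization in [CFMP]; here the matching is never differentiated.

The isoperimetric input is classical, and we prove it in Section 2. Thus the paper assumes only basic real analysis: the Hölder, Minkowski and Jensen inequalities, the convergence theorems, and elementary properties of weak derivatives.

## 2. The isoperimetric inequality

Lemma 1 is a special case of Borell's theorem [Bo], proved here by the bisection argument of Hadwiger and Ohmann [HO]. The passage to Lemma 2 is standard; compare [BH] and [MR].

**Lemma 1.** *For nonempty bounded open sets $A,B\subset\Omega$,*
$$\mu(A+B)^{1/N}\ge\mu(A)^{1/N}+\mu(B)^{1/N}.$$

*Proof.* By exhaustion we may assume that $A$ and $B$ are finite disjoint unions of open coordinate boxes. We induct on the total number of boxes.

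A box $\prod(c_i,d_i)$ has measure $\ell_1\cdots\ell_{n-1}\ell_n^{a+1}/(a+1)$, where $\ell_i=d_i-c_i$ for $i<n$ and $\ell_n$ is defined by $d_n=(c_n^{a+1}+\ell_n^{a+1})^{1/(a+1)}$. Each $\ell_i$ is superadditive under addition of boxes; for $\ell_n$ this is Minkowski's inequality. Weighted geometric means are superadditive by Hölder's inequality. This settles the case of two boxes.

Otherwise one of the sets, say $A$, has at least two boxes. A hyperplane $\{x_i=c\}$ separating two of them cuts $A$ into parts $A_\pm$, each with fewer boxes than $A$. Cut $B$ by a parallel hyperplane so that
$$\mu(B_\pm)/\mu(B)=\mu(A_\pm)/\mu(A)=:\lambda_\pm .$$
The sets $A_++B_+$ and $A_-+B_-$ are disjoint subsets of $A+B$. By induction their measures are at least $\lambda_\pm\big(\mu(A)^{1/N}+\mu(B)^{1/N}\big)^N$. Add the two bounds. ∎

**Lemma 2.** *If $0\le f\in\dot W^{1,p}$ and $\psi:(0,\infty)\to[0,\infty]$ is lower semicontinuous, then*
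$$\int_{\{f>0\}}\psi(f)\,\|\nabla f\|_*\ \ge\ N\kappa^{1/N}\int_0^\infty\mu(f>t)^{1-1/N}\,\psi(t)\,dt .$$

*Proof.* We first show that if $v\ge0$ and $v,\nabla v\in L^1(\mu)$, then
$$\int\|\nabla v\|_*\ \ge\ N\kappa^{1/N}\int_0^\infty\mu(v>t)^{1-1/N}\,dt. \tag{1}$$

Suppose $v\in C^1_c(\mathbb R^n)$, and let $v_\varepsilon(x)=\max_{\|z\|\le\varepsilon}v(x-z)$. Taking level sets in $\Omega$, we have $\{v_\varepsilon>t\}\supset\{v>t\}+B_\varepsilon$. Lemma 1 therefore gives
$$\mu(v_\varepsilon>t)-\mu(v>t)\ge\varepsilon N\kappa^{1/N}\mu(v>t)^{1-1/N}.$$
Integrate in $t$ and divide by $\varepsilon$. Since $(v_\varepsilon-v)/\varepsilon\to\|\nabla v\|_*$ boundedly, with supports in a fixed compact set, (1) follows.

A general $v$ is a limit in $W^{1,1}(\mu)$ of such functions: cut it off at infinity, replace it by $v(\cdot+\varepsilon e_n)$, and mollify. The shifts converge because they are contractions of $L^1(\mu)$ that tend to the identity on the dense subspace $C_c(\Omega)$. Along a subsequence $v_j\to v$ a.e., so $\mu(v>t)\le\liminf\mu(v_j>t)$. Fatou's lemma gives (1).

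Now let $0\le\psi\in C_c(0,\infty)$ and $\Psi(t)=\int_0^t\psi(\sigma)\,d\sigma$. The function $v=\Psi(f)$ is bounded and vanishes outside a set of finite measure, so (1) applies to it. On the right of (1), substitute $\Psi(t)$ for the level. Since $\{v>\Psi(t)\}=\{f>t\}$ whenever $\psi(t)>0$, this proves the lemma for such $\psi$. Every nonnegative lower semicontinuous $\psi$ is an increasing limit of these. ∎

## 3. Proof of the inequalities

We use the identities $(s-1)q=r$ and $s-r=1-\alpha$, and the exponent
$$k=1+\frac{r}{N(1-\alpha)} .$$
If $\alpha<1$ then $k>1$, and if $1<\alpha\le N/(N-p)$ then $k\le0$. In both cases **$z\mapsto z^k$ is convex on $(0,\infty)$**. Parts (i) and (ii) are both contained in the following statement.

**Proposition.** *If $0\le f\in\dot W^{1,p}$ and $\int f^r=\int h^r$, then*
$$\frac{\|\nabla f\|_p}{\|\nabla h\|_p}\ \ge\ \left(\frac{\int f^s}{\int h^s}\right)^{k}, \tag{2}$$
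*where the right side is $1$ if $k=0$.*

*Proof.* **The function $h$.** Put $I=\int h^s$ and $M=\int\|x\|^qh^r$. These integrals and $\int h^r$ are finite. Indeed, for $\alpha<1$ the function $h$ has compact support. For $\alpha>1$ the integrands are $O(\|x\|^{-qy})$, and $y\ge N-1>N/q$. From $-H'=q\rho^{q-1}H^\alpha$ we get
$$\|\nabla h\|_p=qM^{1/p},\qquad I=\int_0^\infty\kappa\rho^N(-H^s)'\,d\rho=\frac{sq}N\,M. \tag{3}$$
In particular,
$$sM^{1/q}\|\nabla h\|_p=NI. \tag{4}$$

**Matching level sets with balls.** Let $R\in(0,\infty]$ be the radius of $\{h>0\}$. For $t\ge0$ define $\tau(t)\in[0,R]$ by
$$\int_{B_{\tau(t)}}h^r=\int_{\{f>t\}}f^r. \tag{5}$$
The function $\tau$ is nonincreasing and right-continuous, hence lower semicontinuous. Also $\tau(0)=R$, and $\tau(t)\to0$ as $t\to\infty$. For $x\in B_R$ define
$$g(x)=\min\{t:\tau(t)\le\|x\|\}\in(0,\infty).$$
Then $\{g>t\}=B_{\tau(t)}$ and $\tau(g(x))\le\|x\|$.

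By (5), the distribution of $f$ under $f^r\mu$ equals the distribution of $g$ under $h^r\mu$. That is,
$$\int_{\{f>0\}}\varphi(f)\,f^r=\int_{B_R}\varphi(g)\,h^r\qquad\text{for all Borel }\varphi\ge0. \tag{6}$$
Put $w=h/g$ on $B_R$. Three instances of (6) are
$$\int_{\{f>0\}}\tau(f)^qf^r\le M,\qquad \mu(f>t)=\int_{\{g>t\}}w^r,\qquad \int f^s=\int_{B_R}w^{\alpha-1}h^s. \tag{7}$$

**The chain.** We have
$$
\begin{aligned}
sM^{1/q}\|\nabla f\|_p
&\ \ge\ \int_{\{f>0\}}sf^{s-1}\tau(f)\,\|\nabla f\|_*\\
&\ \ge\ N\int_0^\infty\mu(f>t)^{1-\frac1N}\,\mu(g>t)^{\frac1N}\,st^{s-1}\,dt\\
&\ \ge\ N\int_0^\infty\Big(\int_{\{g>t\}}w^{r(1-\frac1N)}\Big)st^{s-1}\,dt\ =\ N\int_{B_R}(w^{\alpha-1})^k\,h^s\\
&\ \ge\ NI\,\Big(\frac1I\int f^s\Big)^k .
\end{aligned}\tag{8}
$$
The four lines are justified as follows.

1. This is Hölder's inequality, with the first relation in (7).
2. This is Lemma 2 with $\psi(t)=st^{s-1}\tau(t)$, since $\kappa^{1/N}\tau(t)=\mu(g>t)^{1/N}$.
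3. This is Hölder's inequality on the ball $\{g>t\}$, with the second relation in (7). Integrating first in $t$ produces the factor $g^s=w^{-s}h^s$, and $r(1-\frac1N)-s=(\alpha-1)k$.
4. This is Jensen's inequality for the probability measure $h^s\mu/I$, with the third relation in (7). It remains valid if $\int f^s=\infty$.

Dividing (8) by (4) gives (2). ∎

*Proof of (i) and (ii).* The exponent in the Theorem is $\theta=1/(1-ks)$ in case (i) and $\theta=1/(ks)$ in case (ii). Raise (2) to the power $\theta$. By homogeneity, we obtain (i) and (ii) for all nonnegative $f\in\dot W^{1,p}\cap L^r(\mu)$, with the constant $C$ for which $h$ gives equality.

For general $f$, apply this to $\min\{(|f|-1/j)_+,\,j\}$ and let $j\to\infty$. These functions lie in $L^r(\mu)$, increase to $|f|$, and have gradient norm at most $\|\nabla f\|_p$. The value of $C$ is computed next. ∎

## 4. The constants

The exponent $\theta$ satisfies
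$$\frac1r=\theta\Big(\frac1p-\frac1N\Big)+\frac{1-\theta}s\ \ \text{in (i)},\qquad \frac1s=\theta\Big(\frac1p-\frac1N\Big)+\frac{1-\theta}r\ \ \text{in (ii)}. \tag{9}$$
Hence both inequalities are invariant under $f\mapsto cf(\lambda(\cdot-x_0))$ for $x_0\in\partial\Omega$. This proves the "if" half of (iii), and so sharpness.

By (3) and the identity $h^s=h^r\,(1+(\alpha-1)\|x\|^q)$,
$$\|\nabla h\|_p^p=\frac{q^{p-1}N}{s}\,I,\qquad \int h^r=\Big(1-\frac{N(\alpha-1)}{qs}\Big)I .$$
Together with (9), these give
$$C=\Big[\frac{s}{q^{p-1}N}\Big]^{\theta/p}I^{-\theta/N}\times\begin{cases}\big(1-\frac N{qy}\big)^{1/r},&\alpha>1,\\[4pt] \big(1+\frac N{qy}\big)^{-(1-\theta)/r},&\alpha<1.\end{cases}$$
The substitution $z=|\alpha-1|\rho^q$ turns $I=N\kappa\int_0^\infty H^s\rho^{N-1}d\rho$ into a Beta integral:
$$I=\kappa\,|\alpha-1|^{-N/q}\,\Gamma\big(\tfrac Nq+1\big)\times\begin{cases}\Gamma(y-\frac Nq)/\Gamma(y),&\alpha>1,\\[4pt] \Gamma(y+1)/\Gamma(y+1+\frac Nq),&\alpha<1.\end{cases}$$
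Since $s=y|\alpha-1|$, we obtain the stated constants. This completes the proof of [Ng, Theorem 1.3].

## 5. There are no other extremals

Let $f\ne0$ give equality, with both sides finite. Then $f\in L^r(\mu)$, and $|f|$ also gives equality. Assume first that $f\ge0$, and normalize so that $\int f^r=\int h^r$. All terms of (8) are then finite and equal.

**Step 1: $f$ has the same distribution as $h$.** Equality in the third line of (8) forces $w$ to be a.e. constant on $\{g>t\}$ for almost every $t$. These balls increase to $B_R$ as $t\downarrow0$, so $g=ch$ a.e. for some $c>0$.

Replacing $f$ by $c^{-1}f(c^{-r/N}\,\cdot)$ preserves extremality and the normalization, and replaces $g$ by $g/c$. We may therefore assume $g=h$. Then $\tau:[0,1]\to[0,R]$ is the inverse of $H$, and (7) gives $\mu(f>t)=\mu(h>t)$ for all $t>0$. In particular $f\le1$ a.e., and equality in (2) gives $\|\nabla f\|_p=\|\nabla h\|_p$.

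**Step 2: $u=\tau(f)$ is 1-Lipschitz.** Equality in the first line of (8) makes $\|\nabla f\|_*^p$ a constant multiple of $\tau(f)^qf^r$ on $\{f>0\}$. These two functions have integrals $q^pM$ and $M$, so the multiple is $q^p$. Thus
$$\|\nabla f\|_*=q\,\tau(f)^{q-1}f^\alpha=|H'(\tau(f))|=\frac1{|\tau'(f)|}\qquad\text{a.e. on }\{0<f<1\}.$$
By the chain rule, the functions $u_\varepsilon=\tau(\min\{\max\{f,\varepsilon\},1-\varepsilon\})$ satisfy $\|\nabla u_\varepsilon\|_*\le1$. As $\Omega$ is convex, they have 1-Lipschitz representatives for $\|\cdot\|$.

As $\varepsilon\to0$ they converge a.e. to $u$, which is finite on $\{f>0\}$. So $u$ also has a finite 1-Lipschitz representative. We have $f=H(u)$ a.e., and Step 1 gives
$$\mu(u<\rho)=\kappa\rho^N\qquad(0<\rho<R). \tag{10}$$

**Step 3: the centre.** By (10) there are points $x_j\in\Omega$ with $u(x_j)\to0$. Fix $\rho\in(0,R)$. For large $j$, the set $\{u<\rho\}$ contains $x_j+B_{\rho-u(x_j)}$. The weight is nondecreasing in $x_n$, so this subset has measure at least
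$$\kappa(\rho-u(x_j))^N>\tfrac12\kappa\rho^N .$$
By (10), any two such subsets meet, so $\|x_i-x_j\|<2\rho$ for large $i,j$. Since $\rho$ is arbitrary, $x_j$ converges to some $x_0\in\overline\Omega$.

It follows that $u(x)\le\|x-x_0\|$, and hence $f\ge h(\cdot-x_0)$ a.e. If $b\ge0$ is the last coordinate of $x_0$, then
$$\int f^r\ \ge\ \int_{\{x_n>-b\}}h(x)^r(x_n+b)^a\,dx\ \ge\ \int h^r\ =\ \int f^r .$$
The second inequality is strict if $b>0$. Therefore $x_0\in\partial\Omega$ and $f=h(\cdot-x_0)$ a.e.

**Step 4: the sign.** For an extremal of arbitrary sign, we now know that $|f|=c\,h(\lambda(\cdot-x_0))$ with $c>0$. This function is locally Lipschitz, and the subset of $\Omega$ where it is positive is open and convex. On that set $f/|f|$ is weakly differentiable with values $\pm1$, so it is constant. This proves (iii). ∎

## 6. Remarks

**Monomial weights.** The same proof works on $\Omega=\mathbb R^{n-m}\times(0,\infty)^m$ with weight $\prod_{i>n-m}x_i^{a_i}$, where $a_i\ge0$ and $N=n+\sum a_i$. This is the setting of [Ng, Section 4]. Three changes are needed:

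- In Lemma 1, treat each of the last $m$ coordinates as $x_n$ was treated.
- In Lemma 2, shift along $(1,\dots,1)$.
- In (iii) and Step 3, the condition on $x_0$ is that its last $m$ coordinates vanish.

The case $m=0$, in which one ignores the point $x=0$ when defining $g$, gives the inequalities of [DD] and [CNV] on $\mathbb R^n$ with all their extremals.

**The case $p=1$.** Minkowski's integral inequality gives $\|v\|_{N/(N-1)}\le\int_0^\infty\mu(v>t)^{1-1/N}dt$ for $v\ge0$. So (1) also contains the sharp $L^1$ Sobolev inequality of [Ng, Proposition 1.2].
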